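\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{times}

\title{Sets of radial divergence in the ball and a problem of Rudin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Sthree}{{\bf\Sigma}^0_3}
\newcommand{\ca}{{\bf\Pi}^1_1}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\square$\bigskip}
\newcommand{\step}{\medskip\noindent$\bullet$\ }

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\begin{document}

\maketitle

{\let\thefootnote\relax
\footnotetext{{\it 2020 Mathematics Subject Classification.} 32A40, 32A35, 03E15}
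\footnotetext{{\it Keywords and phrases.} analytic disc, divergence, $G_{\delta\sigma}$ set, radial limit, representing measure}}

\noindent{\bf Abstract.} The dilations of a bounded holomorphic function in the unit ball of $\C^n$ converge weak* with respect to every representing measure. Rudin asked whether they converge almost everywhere. We show that they need not if $n\geq 2$. We build an analytic disc, bounded by a Jordan curve $\Gamma$ in the sphere, such that each $G_{\delta\sigma}$ subset of $\Gamma$, in particular $\Gamma$ itself, is exactly the set where some bounded holomorphic function has no radial limit. The disc can have any modulus of continuity which is not $O(\sqrt h)$, while no $\frac12$-H\"older disc has this property. The construction is continuous in parameters, and so provides universal and complete sets.

\section{Introduction}

Our references are [R] for function theory in the ball and [K] for descriptive set theory. We write $B$ and $S$ for the open unit ball and the unit sphere of $\C^n$, $\D$ and $\T$ for those of $\C$, and $m$ for the normalized Lebesgue measure on $\T$. Unless otherwise stated, $n\geq 2$.

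\begin{defi} Let $f\in H^\infty(B)$ and $\zeta\in S$. The {\bf radial oscillation} of $f$ at $\zeta$ is
$$\osc(f,\zeta):=\inf_{r_0<1}\ \sup_{r_0<r,s<1}|f(r\zeta)-f(s\zeta)|,$$
and $D(f):=\{\zeta\in S\mid\osc(f,\zeta)>0\}$ is the {\bf set of radial divergence} of $f$.\end{defi}

Let $X$ be the closed unit ball of $H^\infty(B)$, with the compact metrizable topology of locally uniform convergence. We have
$$\zeta\in D(f)\Leftrightarrow\exists l\in\N\ \ \forall j\in\N\ \ \exists r,s\in(1-2^{-j},1)\ \ |f(r\zeta)-f(s\zeta)|>2^{-l}.$$
Hence this relation is $\Sthree$ (that is, $G_{\delta\sigma}$) in $X\times S$, and every $D(f)$ is $\Sthree$. For $n=1$, Fatou's theorem says that $D(f)$ is null, and Kolesnikov [Ko] showed that all the null $\Sthree$ sets occur. In higher dimension, many measures compete for the role of $m$.

\begin{defi} (a) A Borel probability measure $\rho$ on $S$ is a {\bf representing measure} if $\int P\,d\rho=P(0)$ for each holomorphic polynomial $P$. A Borel set is {\bf totally null} if it is null for all the representing measures.\smallskip

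\noindent (b) An {\bf analytic disc} is a continuous map $\phi:\overline\D\to\C^n$, holomorphic in $\D$, with $\phi(0)=0$ and $\phi[\T]\subseteq S$. We denote by $\rho_\phi$ the image of $m$ under $\phi$.\end{defi}

By the mean value property, $\rho_\phi$ is a representing measure. For any representing measure $\rho$ and any $f\in H^\infty(B)$, the dilations $f_r(\zeta):=f(r\zeta)$ converge weak* in $L^\infty(\rho)$ as $r\to 1$; this belongs to the theory initiated by Henkin [H]. Rudin asked whether they converge $\rho$-almost everywhere, in other words whether $D(f)$ is always totally null (see Section 11.3 in [R]).

Almost everywhere convergence does hold for the surface measure, even along Kor\'anyi's regions [Kor]. It holds for the measures invariant under multiplication by $\T$, by Fatou's theorem on slices. Nagel and Rudin [N-R] proved it for the arc length of a smooth curve which is nowhere complex-tangential. Chalmoukis and Hartz [C-H] obtained a positive answer for the Drury-Arveson space, with the totally null sets attached to that space. To our knowledge the original question has remained open. We show that, on a suitable curve, the Borel class is the only restriction on $D(f)$.

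Below, a {\bf modulus} is a continuous, concave, increasing map $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

\begin{thm}\label{main} Let $\omega$ be a modulus with $\limsup_{h\to 0}\omega(h)/\sqrt h=\infty$. Then there is an analytic disc $\phi$, injective on $\T$, with $|\phi(\lambda)-\phi(\mu)|=O\big(\omega(|\lambda-\mu|)\big)$ on $\overline\D$, such that the following are equivalent for each subset $A$ of $\Gamma:=\phi[\T]$:\smallskip

\noindent (a) $A$ is $\Sthree$,\smallskip

\noindent (b) $A=D(f)$ for some $f\in H^\infty(B)$.\end{thm}

In particular, Rudin's question has a negative answer.

\begin{cor}\label{rudin} There are a representing measure $\rho$ and $f\in H^\infty(B)$ such that $f$ has a radial limit at no point of the support of $\rho$. Moreover, $f_r$ does not converge in $\rho$-measure as $r\to 1$.\end{cor}

The assumption on $\omega$ cannot be weakened.

\begin{thm}\label{holder} Let $\phi$ be an analytic disc which is $\frac12$-H\"older on $\overline\D$. Then $\rho_\phi\big(D(f)\big)=0$ for each $f\in H^\infty(B)$.\end{thm}

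The function in Theorem \ref{main} can be chosen to depend continuously on parameters (Theorem \ref{uniform}). This gives the following, for the same curve $\Gamma$.

\begin{thm}\label{complete} (a) The set $\{(f,\zeta)\in X\times\Gamma\mid\zeta\in D(f)\}$ is $X$-universal for the $\Sthree$ subsets of $\Gamma$.\smallskip

\noindent (b) The sets $\{f\in X\mid D(f)=\emptyset\}$ and $\{f\in X\mid\Gamma\subseteq D(f)\}$ are $\ca$-complete.\end{thm}

Our treatment of countable unions and of complete sets comes from the converse of Doob's theorem due to Lecomte and Zelen\'y [L-Z], who adapted Zahorski's work [Z]. They treat a $G_\delta$ set with an alternating series. Consecutive terms cancel on the set but differ at an intermediate scale, and later terms are concentrated in much smaller neighborhoods. The resulting oscillation is either zero or bounded below. Thanks to this gap, geometric weights take care of countable unions, and a uniform version gives complete sets.

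For martingales, this cancellation requires a null set. In the ball, two different holomorphic functions can agree on a whole analytic disc, and we exploit this by building the curve together with the series. At each step we bend the curve so that two new terms nearly cancel on it, but not on the radii ending on it.

Three other known ideas are involved. The bending is the unitary recursion behind the Rudin-Shapiro polynomials; complex-tangential corrections of this kind are a standard way of producing proper holomorphic discs (see [F-G]). The function $\lambda_1$ of Section 2 imitates Lempert's left inverse of a complex geodesic [Le]. Finally, our terms are relatives of the classical examples $z_2^2g(z_1)$, with $g$ lacunary, which have no Kor\'anyi limit on a circle (see [R]). Those examples do have radial limits on that circle.

\section{Polynomial discs}

{\bf Notation.} In Sections 2 to 4, $n=2$. For $z,w\in\C^2$ we put
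$$z\cdot w:=z_1w_1+z_2w_2,\qquad\det(z,w):=z_1w_2-z_2w_1,\qquad Jz:=(-z_2,z_1).$$
Thus $Jz\cdot z=0$, $Jz\cdot Jw=\det(z,Jw)=z\cdot w$, and $|\det(z,w)|\leq|z|\,|w|$. If $|z|=1$, then $(z,J\overline z)$ is an orthonormal basis. By the Schwarz lemma, an analytic disc satisfies $|\phi(\lambda)|\leq|\lambda|$.

\begin{defi} A {\bf polynomial disc} is an analytic disc which is a polynomial map and is injective on $\T$.\end{defi}

Fix a polynomial disc $\phi$, of degree $d$. We put
$$\phi^*(\lambda):=\overline{\phi(1/\overline\lambda)},\qquad h_z(\lambda):=1-z\cdot\phi^*(\lambda),\qquad p(\xi)=p_\phi(\xi):=\xi\,\phi'(\xi)\cdot\overline{\phi(\xi)}\quad(\xi\in\T).$$
On $\T$ we have $\phi^*=\overline\phi$, and therefore $\phi\cdot\phi^*=1$ on $\C\setminus\{0\}$. As $\phi(0)=0$, $\lambda^dh_z(\lambda)$ is a monic polynomial of degree $d$ in $\lambda$, whose coefficients are affine in $z$. Let $\lambda_1(z),\dots,\lambda_d(z)$ be its roots, listed with multiplicity by non-increasing modulus. By Newton's identities, $\sum_jR\big(z,\lambda_j(z)\big)$ is a polynomial in $z$ whenever $R$ is a polynomial. The first lemma shows that $\lambda_1$ is a good coordinate near the curve.

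\begin{lem}\label{roots} The function $p$ is real and $p\geq 1$. There is $q\in(0,1)$ such that the following hold for $z\in\overline B$.\smallskip

\noindent (a) $|\lambda_1(z)|\leq 1$, with equality only if $z=\phi\big(\lambda_1(z)\big)$, and $|\lambda_j(z)|\leq q$ if $j\geq 2$.\smallskip

\noindent (b) If $|\lambda_1(z)|>q$, then $\big|z-\phi\big(\lambda_1(z)\big)\big|^2\leq 3\|p\|_\infty\big(1-|\lambda_1(z)|\big)$.\smallskip

\noindent (c) If $\xi\in\T$ and $\delta:=|z-\phi(\xi)|$ is small enough, then
$$\lambda_1(z)=\xi\Big(1-\frac{h_z(\xi)}{p(\xi)}\Big)+O\big(\delta\,|h_z(\xi)|\big).$$
The threshold and the constant in (c) depend only on $\phi$.\end{lem}

\pf The derivative of $|\phi|^2$ along $\T$ vanishes, so $p$ is real. The radial derivative of $|\phi|^2$ at $\xi$ is $2p(\xi)$, and it is at least $2$ because $|\phi(r\xi)|^2\leq r^2$. Differentiating $\phi\cdot\phi^*=1$, we get
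\begin{equation}\label{simple}
h'_{\phi(\xi)}(\xi)=p(\xi)\,\overline\xi\qquad(\xi\in\T).
\end{equation}

\noindent (a) If $|\lambda|\geq 1$, then $|\phi^*(\lambda)|\leq 1/|\lambda|$. So no root lies outside $\overline\D$, and a root $\xi\in\T$ forces $z\cdot\overline{\phi(\xi)}=1$, that is, $z=\phi(\xi)$. By injectivity and (\ref{simple}), at most one root lies on $\T$, counting multiplicity. If $d\geq 2$, the continuous function $|\lambda_2|$ thus has a maximum smaller than $1$ on $\overline B$.\medskip

\noindent (b) Write $\lambda:=\lambda_1(z)=(1-s)\xi$ with $\xi\in\T$ and $s$ small, and put $w:=\phi(1/\overline\lambda)$. Then $z\cdot\overline w=1$ and $w=\phi(\xi)+s\xi\phi'(\xi)+O(s^2)$, so that
$$|z-w|^2=|z|^2-2+|w|^2\leq|w|^2-1=2p(\xi)s+O(s^2).$$
Since $w-\phi(\lambda)=O(s)$, we get $|z-\phi(\lambda)|^2\leq 2p(\xi)s+O(s^{3/2})$. It suffices to take $q$ close to $1$.\medskip

\noindent (c) Let $a:=|h_z(\xi)|=\big|\big(\phi(\xi)-z\big)\cdot\overline{\phi(\xi)}\big|\leq\delta$. If $a=0$, then $\lambda_1(z)=\xi$. Otherwise (\ref{simple}) gives
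$$h_z(\lambda)=h_z(\xi)+p(\xi)\overline\xi(\lambda-\xi)+O(a\delta)\qquad\mbox{if }|\lambda-\xi|\leq 2a.$$
When $|\lambda-\xi|=2a$ and $\delta$ is small, the middle term dominates the sum of the two others. Rouch\'e's theorem provides a root with $|\lambda-\xi|<2a$. Its modulus exceeds $q$, so it is $\lambda_1(z)$, and the last display gives the formula.\eop

We now bend the disc. Fix $P>0$. For an integer $N>\max(d,P)$, we put
\begin{equation}\label{twist}
t:=\sqrt{P/N},\qquad c:=\sqrt{1-t^2},\qquad\psi(\lambda):=c\,\phi(\lambda)+t\,\lambda^NJ\phi^*(\lambda).
\end{equation}
In the rest of this section, $O$ and $o$ refer to $N\to\infty$, with $\phi$ and $P$ fixed.

\begin{lem}\label{bend} If $N$ is large enough, then $\psi$ is a polynomial disc of degree at most $N$, and $|\psi-\phi|\leq 2t$ on $\overline\D$. Moreover, $p_\psi=p+P+O(t)$ uniformly on $\T$.\end{lem}

\pf As $N>d$, $\psi$ is a polynomial of degree at most $N$ which vanishes at $0$. On $\T$, the vectors $\phi$ and $J\overline\phi$ are orthonormal, so $|\psi|=1$ and $|\psi-\phi|\leq(1-c)+t\leq 2t$. This bound extends to $\overline\D$ by the maximum principle. Still on $\T$,
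$$\xi\psi'=c\,\xi\phi'+Nt\,\xi^NJ\overline\phi+O(t),\qquad\overline\psi=c\,\overline\phi+t\,\overline\xi^NJ\phi.$$
Since $J\overline\phi\cdot\overline\phi=0$ and $J\overline\phi\cdot J\phi=1$, we get $p_\psi=c^2p+Nt^2+O(t)=p+P+O(t)$.

It remains to check injectivity. There is $a>0$ such that $|1-\phi(\xi')\cdot\overline{\phi(\xi)}|\geq a|\xi-\xi'|$ for $\xi,\xi'\in\T$. Near the diagonal this follows from $p\geq 1$, and elsewhere from the injectivity of $\phi$. Assume that $\psi(\xi)=\psi(\xi')$. Multiplying by $\overline{\phi(\xi)}$, we obtain
$$c\big(1-\phi(\xi')\cdot\overline{\phi(\xi)}\big)=t\,\xi'^N\,J\overline{\phi(\xi')}\cdot\big(\overline{\phi(\xi)}-\overline{\phi(\xi')}\big).$$
Thus $ca|\xi-\xi'|=O(t|\xi-\xi'|)$, which forces $\xi=\xi'$ if $N$ is large.\eop

\noindent{\bf Notation.} Let ${\cal B}_k$ be the set of Laurent polynomials $b(\lambda)=\sum_{|l|\leq k}a_l\lambda^l$ with $0\leq b\leq 1$ on $\T$. It is a compact subset of a finite-dimensional space. For $N>k$ and $b\in{\cal B}_k$, we put
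\begin{equation}\label{block}
R_b(z,\lambda):=b(\lambda)\,\lambda^N\Big(\frac{\det(\phi(\lambda),z)}{t}-\sqrt e\,\lambda^N\Big),\qquad F_b(z):=\sum_{j=1}^dR_b\big(z,\lambda_j(z)\big).
\end{equation}
Then $F_b$ is a polynomial, which depends linearly on $b$. The two terms in $R_b$ are the ones which have to cancel on the new curve.

\begin{lem}\label{pair} Let $k\in\N$, $\eta>0$ and $0<\eps\leq\frac1{100}$. Assume that $|p-P|\leq\eps P$ on $\T$. If $N$ is large enough, then the following hold for all $b\in{\cal B}_k$.\smallskip

\noindent (a) If $z\in\overline B$ and $|F_b(z)|>\eps$, then there is $\xi\in\T$ with $|z-\phi(\xi)|<\eta$ and $|F_b(z)|\leq 3b(\xi)+\eps$.\smallskip

\noindent (b) $\big|F_b\big(\psi(\xi)\big)\big|\leq\eps$ for each $\xi\in\T$.\smallskip

\noindent (c) $\big|F_b\big((1-t^2)\psi(\xi)\big)\big|\geq\frac18b(\xi)-\eps$ for each $\xi\in\T$.\end{lem}

\pf All the estimates below are uniform in $z\in\overline B$, $\xi\in\T$ and $b\in{\cal B}_k$.

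\step The maximum principle gives $|b(\lambda)\lambda^k|\leq 1$ on $\overline\D$. So if $|\lambda|\leq 1-N^{-1/2}$, then
$$|R_b(z,\lambda)|\leq(1-N^{-1/2})^{N-k}(t^{-1}+2)=o(1).$$
By Lemma \ref{roots}.(a), this applies to all the roots except possibly $\lambda:=\lambda_1(z)$. Thus $F_b(z)=R_b(z,\lambda)+o(1)$.

\step We prove (a). If $|F_b(z)|>\eps$, the previous point shows that $\lambda=(1-s)\xi$ with $\xi\in\T$ and $s<N^{-1/2}$. By Lemma \ref{roots}.(b), $|z-\phi(\lambda)|^2\leq 4Ps$. Hence $|z-\phi(\xi)|=O(N^{-1/4})$, and
$$\big|\det\big(\phi(\lambda),z\big)\big|=\big|\det\big(\phi(\lambda),z-\phi(\lambda)\big)\big|\leq 2\sqrt{Ps}=2t\sqrt{Ns}.$$
As $b(\lambda)=b(\xi)+o(1)$ and $2\sqrt x\,e^{-x}\leq 1$ for $x\geq 0$, we get
$$|R_b(z,\lambda)|\leq\big(b(\xi)+o(1)\big)\,e^{-Ns}\big(2\sqrt{Ns}+\sqrt e\big)\leq 3b(\xi)+o(1).$$

\step Now let $\xi\in\T$, $\sigma\in\{0,1\}$, $z:=(1-\sigma t^2)\psi(\xi)$ and $\kappa:=P/p(\xi)$. We have $|z-\phi(\xi)|=O(t)$ and
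$$h_z(\xi)=1-(1-\sigma t^2)c=(\sigma+\textstyle\frac12)t^2+O(t^4).$$
Lemma \ref{roots}.(c) gives $\lambda=\xi\big(1-(\sigma+\frac12)\kappa/N+O(N^{-3/2})\big)$. Consequently,
$$\lambda^N=\xi^Ne^{-(\sigma+\frac12)\kappa}+o(1),\qquad\det\big(\phi(\lambda),z\big)=\det\big(\phi(\xi),\psi(\xi)\big)+O(t^2)=t\xi^N+O(t^2),$$
and therefore
$$F_b(z)=b(\xi)\,\xi^{2N}\,e^{-(\sigma+\frac12)\kappa}\Big(1-e^{\frac12-(\sigma+\frac12)\kappa}\Big)+o(1).$$
Our assumption implies that $|\kappa-1|\leq 1.02\,\eps$. If $\sigma=0$, the main term has modulus at most $|1-e^{(1-\kappa)/2}|\leq 0.6\,\eps$, which proves (b). If $\sigma=1$, its modulus is at least $e^{-1.52}(1-e^{-0.98})\,b(\xi)\geq\frac18b(\xi)$, which proves (c).\eop

\section{The limit curve}

{\bf Notation.} We fix a modulus $\omega$ as in Theorem \ref{main}, and put $\eps_k:=\frac1{100}(\frac23)^k$.\bigskip

Iterating the previous construction, we obtain a curve and a sequence of terms concentrated on disjoint shells around it.

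\begin{lem}\label{curve} There are an analytic disc $\phi$, injective on $\T$, with $|\phi(\lambda)-\phi(\mu)|=O\big(\omega(|\lambda-\mu|)\big)$, numbers $\delta_k,r_k\in(0,1)$ with $\delta_k$ strictly decreasing to $0$ and $r_k\to 1$, and polynomials $F_{k,b}$ depending linearly on $b\in{\cal B}_k$, such that the following hold. Let $\Gamma:=\phi[\T]$, $k\in\N$, $b\in{\cal B}_k$, $z\in\overline B$ and $\xi\in\T$. Then\smallskip

(1) $|F_{k,b}(z)|\leq 4$,\smallskip

(2) $|F_{k,b}(z)|\leq 2\eps_k$ unless $\delta_{k+1}<\dist(z,\Gamma)<\delta_k$,\smallskip

(3) $\big|F_{k,b}\big(r\phi(\xi)\big)\big|\leq 3b(\xi)+\frac7{k+1}$ if $0\leq r\leq 1$,\smallskip

(4) $\big|F_{k,b}\big(r_k\phi(\xi)\big)\big|\geq\frac18b(\xi)-2\eps_k$.\end{lem}

\pf We define by induction polynomial discs $\phi_k$ with $|p_{\phi_k}-2^k|\leq\eps_k2^k$ on $\T$, starting from $\phi_0(\lambda):=(\lambda,0)$.

\step Assume that $\phi_k$ and the $F_{j,b}$ with $j<k$ are known. We first choose $\eta_k\in(0,\frac14]$ such that\smallskip

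(i) $|\xi-\xi'|\leq(k+1)^{-2}$ whenever $\xi,\xi'\in\T$ and $|\phi_k(\xi)-\phi_k(\xi')|\leq 3\eta_k$,\smallskip

(ii) if $k\geq 1$, then $\eta_k\leq\eta_{k-1}/2$, and $|F_{k-1,b}(z)-F_{k-1,b}(z')|\leq\eps_{k-1}$ whenever $b\in{\cal B}_{k-1}$, $z,z'\in\overline B$ and $|z-z'|\leq 3\eta_k$.\smallskip

\noindent This is possible because $\phi_k$ is injective on $\T$ and ${\cal B}_{k-1}$ is compact.

We then apply (\ref{twist}) and (\ref{block}) to $\phi_k$, with $P:=2^k$ and an integer $N=N_k$. The resulting $t$, $\psi$ and $F_b$ are called $t_k$, $\phi_{k+1}$ and $F_{k,b}$. If $N_k$ is large enough, then Lemma \ref{bend} holds, Lemma \ref{pair} holds with $\eta_k$ and $\eps_k$, $8t_k\leq\eta_k$, and
$$|p_{\phi_{k+1}}-2^{k+1}|\leq\eps_k2^k+O(t_k)\leq\eps_{k+1}2^{k+1}.$$
As $\omega$ is increasing and $\omega(h)/\sqrt h$ is unbounded near $0$, the sequence $\sqrt N\,\omega(1/N)$ is unbounded. So we can also ensure that $4t_k\leq 2^{-k}\omega(1/N_k)$. We put $\delta_k:=2\eta_k$ and $r_k:=1-t_k^2$.

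\step On $\overline\D$ we have $|\phi_{k+1}-\phi_k|\leq 2t_k\leq\eta_k/4$. Thus $(\phi_k)$ converges uniformly to an analytic disc $\phi$, and
\begin{equation}\label{close}
|\phi-\phi_k|\leq\eta_k/2.
\end{equation}
By (i) and (\ref{close}), $\phi$ is injective on $\T$. The polynomial $\Delta_k:=\phi_{k+1}-\phi_k$ has degree at most $N_k$. If $\lambda,\mu\in\overline\D$ and $h:=|\lambda-\mu|$, then Bernstein's inequality and the concavity of $\omega$ give
$$|\Delta_k(\lambda)-\Delta_k(\mu)|\leq 4t_k\min(1,N_kh)\leq 2^{-k}\omega(1/N_k)\min(1,N_kh)\leq 2^{-k}\omega(h).$$
Summing, and using $h=O\big(\omega(h)\big)$ for $\phi_0$, we get the required modulus of continuity.

\step Property (1) follows from Lemma \ref{pair}.(a). If $\dist(z,\Gamma)\geq\delta_k$, then $\dist(z,\phi_k[\T])>\eta_k$ by (\ref{close}), and the same lemma gives $|F_{k,b}(z)|\leq\eps_k$. If $\dist(z,\Gamma)\leq\delta_{k+1}$, then $\dist(z,\phi_{k+1}[\T])\leq 3\eta_{k+1}$, and $|F_{k,b}(z)|\leq 2\eps_k$ by (ii) and Lemma \ref{pair}.(b). This proves (2). Similarly, (4) follows from (\ref{close}), (ii) and Lemma \ref{pair}.(c).

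\step For (3), we may assume that $z:=r\phi(\xi)$ satisfies $|F_{k,b}(z)|>\eps_k$. Lemma \ref{pair}.(a) provides $\xi'\in\T$ with $|z-\phi_k(\xi')|<\eta_k$ and $|F_{k,b}(z)|\leq 3b(\xi')+\eps_k$. In particular $|z-\phi(\xi)|=1-|z|<\eta_k$, so that $|\phi_k(\xi)-\phi_k(\xi')|\leq 3\eta_k$. By (i) and Bernstein's inequality, $|b(\xi)-b(\xi')|\leq 2/(k+1)$. Since $\eps_k\leq 1/(k+1)$, (3) follows.\eop

We keep these objects until the end of Section 5. The following is the main lemma; it plays the part of Lemma 2.7 in [L-Z].

\begin{lem}\label{series} Let $b_k\in{\cal B}_k$ for $k\in\N$, and $f:=\sum_kF_{k,b_k}$. This series converges locally uniformly on $\overline B\setminus\Gamma$, uniformly with respect to the choice of $(b_k)$. Moreover, $\|f\|_\infty\leq 5$, $D(f)\subseteq\Gamma$, and, for $\xi\in\T$,\smallskip

\noindent (a) $\osc\big(f,\phi(\xi)\big)=0$ if $b_k(\xi)\to 0$,\smallskip

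\noindent (b) $\osc\big(f,\phi(\xi)\big)\geq\frac18$ if $\limsup_kb_k(\xi)=1$.\end{lem}

\pf We write $F_k$ for $F_{k,b_k}$, and refer to properties (1)-(4) of Lemma \ref{curve}.

\step The shells in (2) are pairwise disjoint, so $\sum_k|F_k|\leq 4+2\sum_k\eps_k\leq 5$ on $\overline B$. A compact subset of $\overline B\setminus\Gamma$ meets only finitely many shells, which gives the convergence. Hence $f\in H^\infty(B)$, $f$ is continuous on $\overline B\setminus\Gamma$, and $D(f)\subseteq\Gamma$. By (2) again, $f^*:=\sum_kF_k$ converges uniformly on $\Gamma$.

\step If $\zeta\in\Gamma$, then $\dist(r\zeta,\Gamma)=1-r$. For $r<1$ close to $1$, let $k(r)$ be the integer $k$ with $\delta_{k+1}<1-r\leq\delta_k$. If $k(r)\geq K$, then (2) gives
$$\big|f(r\zeta)-F_{k(r)}(r\zeta)-f^*(\zeta)\big|\leq\sum_{k<K}|F_k(r\zeta)-F_k(\zeta)|+4\sum_{k\geq K}\eps_k.$$
Letting first $r\to 1$ and then $K\to\infty$, we see that
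\begin{equation}\label{one}
f(r\zeta)-F_{k(r)}(r\zeta)\to f^*(\zeta)\quad\mbox{as }r\to 1,\mbox{ uniformly in }\zeta\in\Gamma.
\end{equation}
By (2), $|F_k\big((1-\delta_k)\zeta\big)|\leq 2\eps_k$, and therefore
\begin{equation}\label{two}
f\big((1-\delta_k)\zeta\big)\to f^*(\zeta)\quad\mbox{as }k\to\infty,\mbox{ uniformly in }\zeta\in\Gamma.
\end{equation}

\step Let $\zeta:=\phi(\xi)$. If $b_k(\xi)\to 0$, then $F_{k(r)}(r\zeta)\to 0$ by (3), and (a) follows from (\ref{one}). If $b_k(\xi)\to 1$ along a subsequence, then (4) gives $\liminf|F_k(r_k\zeta)|\geq\frac18$ along this subsequence. By (2), $k(r_k)=k$ for its large terms. So $\limsup_k|f(r_k\zeta)-f^*(\zeta)|\geq\frac18$ by (\ref{one}). Together with (\ref{two}), this proves (b).\eop

\section{$\Sthree$ sets and uniformity}

{\bf Notation.} In this section $Y$ is a compact metrizable space, and $W_y:=\{\xi\in\T\mid(y,\xi)\in W\}$ if $W\subseteq Y\times\T$ and $y\in Y$. Sets of holomorphic functions carry the topology of locally uniform convergence.\bigskip

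We begin with the $G_\delta$ sets, for which we obtain a gap in the oscillation.

\begin{lem}\label{Gdelta} Let $G$ be a $G_\delta$ subset of $Y\times\T$. Then there is a continuous map $y\mapsto f_y$ such that, for each $y\in Y$, $\|f_y\|_\infty\leq 5$, $D(f_y)=\phi[G_y]$, and $\osc(f_y,\zeta)\geq\frac18$ if $\zeta\in D(f_y)$.\end{lem}

\pf Write $G$ as the intersection of a decreasing sequence of open sets $\{g_l>0\}$, where $g_l:Y\times\T\to[0,1]$ is continuous. For $i\in\N$, choose a continuous map $\chi_i:[0,1]\to[0,1]$ which is equal to $1$ on $[2^{-i-1},2^{-i}]$ and vanishes outside $(2^{-i-2},2^{-i+1})$. Enumerate the family $(\chi_i\circ g_l)_{(i,l)\in\N^2}$ as a sequence $(\beta_j)$. At a point of $G$, infinitely many $\beta_j$'s are equal to $1$. At any other point, only finitely many of them are non-zero.

By uniform continuity, there are $k_0<k_1<\cdots$ such that the Fej\'er mean of order $k_j$ of $\beta_j(y,\cdot)$ is within $2^{-j}$ of $\beta_j(y,\cdot)$, for all $y\in Y$. Let $b^y_{k_j}$ be this mean, and let $b^y_k:=0$ for the other values of $k$. Then $y\mapsto b^y_k$ is continuous from $Y$ into ${\cal B}_k$. Moreover, $\limsup_kb^y_k(\xi)$ is $1$ if $\xi\in G_y$, and $0$ otherwise. By Lemma \ref{series}, $f_y:=\sum_kF_{k,b^y_k}$ is as required.\eop

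The next argument is that of Lemma 2.8 in [L-Z], with other constants.

\begin{lem}\label{union} Let $(f_l)_{l\geq 1}$ be a sequence in $H^\infty(B)$ with $\|f_l\|_\infty\leq 5$, and $\osc(f_l,\zeta)\geq\frac18$ if $\zeta\in D(f_l)$. Then $f:=\sum_{l\geq 1}100^{-l}f_l$ is in $X$, and $D(f)=\bigcup_lD(f_l)$.\end{lem}

\pf Clearly $\|f\|_\infty\leq 1$. For a fixed $\zeta$, $\osc(\cdot,\zeta)$ is a seminorm bounded by $2\|\cdot\|_\infty$. If it vanishes at every $f_l$, then it vanishes at $f$. Otherwise, let $l$ be the least index with $\zeta\in D(f_l)$. Then
$$\osc(f,\zeta)\geq\frac{100^{-l}}8-10\sum_{j>l}100^{-j}=100^{-l}\Big(\frac18-\frac{10}{99}\Big)>0,$$
so that $\zeta\in D(f)$.\eop

\begin{thm}\label{uniform} Let $W$ be a $\Sthree$ subset of $Y\times\T$. Then there is a continuous map $y\mapsto f_y$ from $Y$ into $X$ such that $D(f_y)=\phi[W_y]$ for each $y\in Y$.\end{thm}

\pf Write $W$ as a countable union of $G_\delta$ sets, apply Lemma \ref{Gdelta} to each of them, and add the resulting functions as in Lemma \ref{union}. The series converges uniformly on $Y\times B$, so its sum is continuous in $y$.\eop

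\section{Consequences}

Here $n\geq 2$ is arbitrary. We identify $\C^2$ with $\C^2\times\{0\}\subseteq\C^n$, and a function $f$ on the ball of $\C^2$ with $f(z_1,z_2)$ on $B$. This does not change $D(f)$, because $(\zeta_1,\zeta_2)$ is an interior point of the ball of $\C^2$ if $\zeta\in S\setminus\C^2$. So Lemma \ref{series} and Theorem \ref{uniform} provide functions on $B$ with the same sets of radial divergence.\bigskip

\noindent{\bf (A) Representing measures}\bigskip

\noindent{\bf Proof of Theorem \ref{main}.} Take the disc of Lemma \ref{curve}. The implication (b) $\Rightarrow$ (a) was seen in the introduction. For the converse, apply Theorem \ref{uniform} to a singleton $Y$ and to $W:=Y\times(\phi_{\vert\T})^{-1}(A)$.\eop

\noindent{\bf Proof of Corollary \ref{rudin}.} The representing measure $\rho:=\rho_\phi$ has support $\Gamma$. Let $f$ be given by Lemma \ref{series} with $b_k:=1$ for all $k$, so that $D(f)=\Gamma$. By (\ref{two}), $f_{1-\delta_k}\to f^*$ uniformly on $\Gamma$. On the other hand, Lemma \ref{curve}.(2) and (4) show that $k(r_k)=k$ for large $k$. By (\ref{one}) and Lemma \ref{curve}.(4), we then have $|f_{r_k}-f^*|\geq\frac1{10}$ on all of $\Gamma$ for large $k$. Thus $f_r$ does not converge in $\rho$-measure.\eop

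\noindent{\bf Remark.} By (\ref{two}) and the maximum principle, $f\circ\phi$ extends continuously to $\overline\D$. So $f$ is as regular as possible along the disc, although it diverges along every radius ending on $\Gamma$. Also, if $T$ is the $n$-tuple of multiplications by the coordinates on $L^2(\rho)$, then $f(rT)$ has no limit in the strong operator topology as $r\to 1$.\bigskip

\noindent{\bf (B) Universal and complete sets}\bigskip

The martingale counterparts of the next statements are Corollary 1.5 and Theorem 1.6 in [L-Z].\bigskip

\noindent{\bf Proof of Theorem \ref{complete}.} (a) The set is $\Sthree$, and its sections exhaust $\Sthree(\Gamma)$ by Theorem \ref{main}, since $D(f)$ is not affected by non-zero scalar factors.\medskip

\noindent (b) Both sets are defined by a universal quantifier over a Borel relation, so they are $\ca$. Let $Y$ be the Cantor space and $C\in\ca(Y)$. The Baire space embeds in $\T$ as a $G_\delta$ set, so there is a $G_\delta$ set $H\subseteq Y\times\T$ with $y\in C\Leftrightarrow H_y=\emptyset$. Theorem \ref{uniform}, applied to $H$ and to its complement, gives continuous maps $y\mapsto f_y$ and $y\mapsto g_y$ with
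$$y\in C\Leftrightarrow D(f_y)=\emptyset\Leftrightarrow\Gamma\subseteq D(g_y).$$
As every zero-dimensional Polish space is homeomorphic to a $G_\delta$ subset of $Y$, both sets are complete.\eop

\section{H\"older discs}

We first recall two theorems in one variable. The first one can be found in Section 8.4 of [R], and the second one is in [Ko].

\begin{thm}\label{lindelof} (Lindel\"of) If $g\in H^\infty(\D)$ has a limit along some curve in $\D$ ending at $1$, then $g$ has the same radial limit at $1$.\end{thm}

\begin{thm}\label{kolesnikov} (Kolesnikov) Every $\Sthree$ subset of $\T$ of measure zero is the set of radial divergence of some $g\in H^\infty(\D)$.\end{thm}

The next lemma combines a Julia-Carath\'eodory type estimate (compare Section 8.5 in [R]) with \v Cirka's argument [\v C].

\begin{lem}\label{special} Let $\phi$ be an analytic disc, $\xi\in\T$ and $\zeta:=\phi(\xi)$. Assume that $|\phi(r\xi)-\zeta|=O(\sqrt{1-r})$. If $f\in H^\infty(B)$ and $f\circ\phi$ has a radial limit at $\xi$, then $f$ has the same radial limit at $\zeta$.\end{lem}

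\pf Write $\phi=g\zeta+v$, where $g$ is scalar and $v$ is orthogonal to $\zeta$. Both are holomorphic, $|g(\lambda)|\leq|\lambda|$, and $|g|^2+|v|^2=1$ on $\T$.

\step We claim that
\begin{equation}\label{ratio}
\frac{|v(r\xi)|^2}{1-|g(r\xi)|^2}\to 0\quad\mbox{as }r\to 1.
\end{equation}
Since $|v(r\xi)|^2\leq|\phi(r\xi)-\zeta|^2=O(1-r)$, this is clear if $\big(1-|g(r\xi)|^2\big)/(1-r^2)\to\infty$. Otherwise, this last quotient is bounded along a sequence of values of $r$ tending to $1$. The subharmonicity of $|g|^2$ gives
$$\int_\T\frac{|v(\lambda)|^2}{|1-r\overline\xi\lambda|^2}\,dm(\lambda)=\int_\T\frac{1-|g(\lambda)|^2}{|1-r\overline\xi\lambda|^2}\,dm(\lambda)\leq\frac{1-|g(r\xi)|^2}{1-r^2}.$$
So the maps $v(\lambda)/(1-r\overline\xi\lambda)$ are bounded in $H^2$ along this sequence, and their pointwise limit $v(\lambda)/(1-\overline\xi\lambda)$ is in $H^2$. An $H^2$ function is $o\big((1-|\lambda|)^{-1/2}\big)$, so that $|v(r\xi)|^2=o(1-r)$. As $1-|g(r\xi)|^2\geq 1-r^2$, (\ref{ratio}) follows.

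\step Fix $r$ with $v(r\xi)\neq 0$. The map $w\mapsto f\big(g(r\xi)\zeta+w\,v(r\xi)/|v(r\xi)|\big)$ is holomorphic for $|w|^2<1-|g(r\xi)|^2$. By the Schwarz lemma,
$$\big|f\big(\phi(r\xi)\big)-f\big(g(r\xi)\zeta\big)\big|\leq 2\|f\|_\infty\frac{|v(r\xi)|}{\sqrt{1-|g(r\xi)|^2}},$$
which is also true if $v(r\xi)=0$. By (\ref{ratio}), the function $\lambda\mapsto f(\lambda\zeta)$ tends to $\lim_{r\to 1}f\big(\phi(r\xi)\big)$ along the curve $r\mapsto g(r\xi)$. This curve ends at $1$, and Theorem \ref{lindelof} applies.\eop

\noindent{\bf Proof of Theorem \ref{holder}.} By Fatou's theorem, $f\circ\phi$ has a radial limit at $m$-almost every $\xi$. By Lemma \ref{special}, $\phi(\xi)\notin D(f)$ for these $\xi$.\eop

In particular, the situation is the classical one on each of the curves $\phi_k[\T]$ of Section 3. The restriction on the measure disappears only in the limit.

\begin{prop} Let $n=2$, $\phi$ be a polynomial disc, and $E\subseteq\T$. The following are equivalent:\smallskip

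\noindent (a) $E$ is $\Sthree$ and $m(E)=0$,\smallskip

\noindent (b) $\phi[E]=D(f)$ for some $f\in H^\infty(B)$.\end{prop}

\pf The implication (b) $\Rightarrow$ (a) follows from Theorem \ref{holder}. Conversely, let $g$ be given by Theorem \ref{kolesnikov}, and put $f(z):=\sum_jg\big(\lambda_j(z)\big)$. By Lemma \ref{roots}.(a), $f$ is bounded and extends continuously to $\overline B\setminus\phi[\T]$. It is holomorphic, as a locally uniform limit of the polynomials obtained from the Taylor sums of $g$.

If $\xi\in\T$, then $\sum_{j\geq 2}g\big(\lambda_j(z)\big)$ has a limit as $z\to\phi(\xi)$. Moreover, Lemma \ref{roots}.(c) gives
$$\lambda_1\big(r\phi(\xi)\big)=\xi\Big(1-\frac{1-r}{p(\xi)}\Big)+O\big((1-r)^2\big).$$
Since $|g'(\lambda)|\leq\|g\|_\infty/(1-|\lambda|)$, the error term does not affect the convergence. So $\phi(\xi)\in D(f)$ exactly when $\xi\in E$.\eop

\noindent{\bf Questions.} Our results do not describe all the subsets of $S$ of the form $D(f)$. Corollary \ref{rudin} shows that they need not be totally null.\medskip

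\noindent (1) {\it Is every totally null $\Sthree$ subset of $S$ of the form $D(f)$?}\medskip

\noindent (2) {\it Which measures $\rho$ on $S$ satisfy $\rho\big(D(f)\big)=0$ for every $f\in H^\infty(B)$?}

\section{References}

\noindent [C-H]\ \ N. Chalmoukis and M. Hartz, Potential theory and boundary behavior in the Drury-Arveson space, arXiv preprint (2024)

\noindent [\v C]\ \ E. M. \v Cirka, The theorems of Lindel\"of and Fatou in $\C^n$, {\it Mat. Sb.} 92(134) (1973), 622-644

\noindent [F-G]\ \ F. Forstneri\v c and J. Globevnik, Discs in pseudoconvex domains, {\it Comment. Math. Helv.} 67 (1992), 129-145

\noindent [H]\ \ G. M. Henkin, The Banach spaces of analytic functions in a ball and in a bicylinder are nonisomorphic, {\it Funct. Anal. Appl.} 2 (1968), 334-341

\noindent [K]\ \ A. S. Kechris, {\it Classical Descriptive Set Theory,} Springer-Verlag, 1995

\noindent [Ko]\ \ S. V. Kolesnikov, On sets of nonexistence of radial limits of bounded analytic functions, {\it Mat. Sb.} 185, 4 (1994), 91-100

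\noindent [Kor]\ \ A. Kor\'anyi, Harmonic functions on Hermitian hyperbolic space, {\it Trans. Amer. Math. Soc.} 135 (1969), 507-516

\noindent [L-Z]\ \ D. Lecomte and M. Zelen\'y, Universal and complete sets in martingale theory, arXiv preprint (2015)

\noindent [Le]\ \ L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des domaines sur la boule, {\it Bull. Soc. Math. France} 109 (1981), 427-474

\noindent [N-R]\ \ A. Nagel and W. Rudin, Local boundary behavior of bounded holomorphic functions, {\it Canad. J. Math.} 30 (1978), 583-592

\noindent [R]\ \ W. Rudin, {\it Function Theory in the Unit Ball of $\C^n$,} Springer-Verlag, 1980

\noindent [Z]\ \ Z. Zahorski, Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue, {\it Bull. Soc. Math. France} 74 (1946), 147-178

\end{document}
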